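\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[cm]{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\UU}{\mathsf{U}}
\newcommand{\USp}{\mathsf{USp}}
\newcommand{\SF}{\mathsf{SF}}
\newcommand{\ol}{\overline}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cdef}[1]{\textsf{#1}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\lcm}{lcm}

\title{Serre--Frobenius groups of abelian varieties of arbitrary dimension over finite fields}
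\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The normalized Frobenius of a $g$-dimensional abelian variety over $\FF_q$ topologically generates a compact group $\UU(1)^\delta\times C_m$, its Serre--Frobenius group. The possible pairs $(\delta,m)$ were known for $g\le3$. We describe them in arbitrary dimension as sums of explicit cyclotomic blocks. For square $q$, the description is complete for Weil polynomials of every degree. For abelian varieties over arbitrary finite fields, it is complete under a condition on the prime factors of $m$ that is automatic for $g\le20$. Without this condition, we determine the optimal lower bound on $g-\delta$ in terms of $m$ for square $q$, and the exact set of orders $m$ in each dimension. Finally, we show that the classification up to conjugacy contains the inverse Galois problem for totally real fields.
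\end{abstract}

\maketitle

\section{Introduction}

The powers of a normalized Frobenius eigenvalue of an elliptic curve over $\FF_q$ are either dense in the unit circle $\UU(1)$, or form a cyclic group of order $1,2,3,4,6,8$ or $12$. Arango-Piñeros, Bhamidipati and Sankar \cite{ABS} introduced the corresponding group in higher dimension. It is convenient to attach it to any \cdef{$q$-Weil polynomial}: a monic polynomial in $\ZZ[T]$ whose roots have absolute value $\sqrt q$, and whose real roots have even multiplicity.

\begin{defn}[Serre--Frobenius group]
Let $P$ be a $q$-Weil polynomial with roots $\alpha_1,\dots,\alpha_g,\ol\alpha_1,\dots,\ol\alpha_g$. Then $\SF(P)$ is the closed subgroup of $\USp_{2g}(\CC)$ generated by $q^{-1/2}\mathrm{diag}(\alpha_1,\dots,\ol\alpha_g)$. If $P$ is the Frobenius polynomial of an abelian variety $A$, we write $\SF(A)$.
\end{defn}

The character group of $\SF(P)$ is the group $U\subset\CC^\times$ generated by the $\alpha_i/\sqrt q$. Hence $\SF(P)\cong\UU(1)^\delta\times C_m$, where the \cdef{angle rank} $\delta$ is the rank of $U$ and the \cdef{angle torsion order} $m$ is the order of its torsion subgroup \cite[Section 2.3]{ABS}. We call $(g,\delta,m)$ the \cdef{type} of $P$, or of $A$. The main theorems of \cite{ABS} list the types with $g\le3$, by going through the Newton polygons and isogeny decompositions. In this article we treat all dimensions at once.

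Define functions $b$ and $\rho$, additive on coprime arguments, by $b(2)=\rho(2)=0$ and
\[
b(2^k)=\rho(2^k)=2^{k-2}\quad(k\ge2),\qquad b(\ell^k)=\tfrac12\varphi(\ell^k),\quad \rho(\ell^k)=\varphi(\ell-1)\ell^{k-1}\quad(\ell\text{ an odd prime}).
\]

\begin{defn}[Spectra]
Let $\nu=\ell^k$ be an odd prime power. An odd character of $(\ZZ/\nu)^\times$ is \cdef{essential} if its order is divisible by $\ell-1$. A \cdef{spectrum} modulo $\nu$ is a Galois-stable set of inessential odd characters. It is \cdef{geometric} if it equals
\[
S(D,\Phi)=\Bigl\{\chi\text{ odd}:\ \chi|_D=1,\ \ \chi(\Phi):=\sum_{a\in\Phi}\chi(a)\neq0\Bigr\}
\]
for some subgroup $D\subset(\ZZ/\nu)^\times$ and some CM type $\Phi$, that is, some set of representatives for $(\ZZ/\nu)^\times/\{\pm1\}$.
\end{defn}

There are $b(\nu)$ odd characters, of which $\rho(\nu)$ are essential. The sizes of spectra are the subset sums of the numbers $\varphi(j)$, where $j\mid\varphi(\nu)$, the quotient $\varphi(\nu)/j$ is odd, and $\ell-1\nmid j$. The empty spectrum is geometric, and it is the only spectrum when $\ell$ is a Fermat prime.

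The triples in Table \ref{tab:blocks} are called \cdef{blocks}. A block is \cdef{geometric} unless it uses a non-geometric spectrum. The \cdef{sum} of triples $(g_i,\delta_i,m_i)$ is defined when the $m_i$ are pairwise coprime, and is $(\sum g_i,\sum\delta_i,\prod m_i)$.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\caption{Blocks. Here $\nu$ is an odd prime power and $S$ is a spectrum modulo $\nu$.}\label{tab:blocks}
\begin{tabular}{|c|l|l|}\hline
 & $(g,\delta,m)$ & Condition\\\hline
B1 & $(1,0,1)$, $(1,1,1)$ & \\\hline
B2 & $(1,0,2)$, $(2^{k-2},0,2^k)$ & $k\ge2$\\\hline
B3 & $(b(\nu),|S|,\nu)$ & \\\hline
B4 & $(b(\nu),|S|,2\nu)$ & $S$ has no character of $2$-power order\\\hline
\end{tabular}
\end{table}

\begin{theorem}[Weil polynomials]\label{thm:weil}
A triple $(g,\delta,m)$ is the type of a $q$-Weil polynomial for some square prime power $q$ if and only if it is a sum of blocks.
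\end{theorem}

Some power of any Weil polynomial is a Frobenius polynomial. So, for square $q$, Theorem \ref{thm:weil} classifies the Serre--Frobenius groups of abelian varieties with at most $2g$ distinct Frobenius eigenvalues, real ones being counted twice.

To classify by dimension, and to allow non-square $q$, we need two more notions. Let $\ell\neq p$ be an odd prime modulo which the prime $p$ has odd order. Let $\fp\mid p$ be a prime of $\QQ(\zeta_\ell)$, and put $\fa_\Phi=\prod_{\sigma\in\Phi}\sigma^{-1}\fp$. A spectrum $S(\langle p\rangle,\Phi)$ modulo $\ell$ is a \cdef{$p$-spectrum} if some odd power of $\fa_\Phi$ has a generator $\beta$ with $\beta\ol\beta\in\QQ$. This is a finite check in the class group and unit group of $\QQ(\zeta_\ell)$. The \cdef{$p$-blocks} are the triples in Table \ref{tab:pblocks}.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\caption{$p$-blocks.}\label{tab:pblocks}
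\begin{tabular}{|c|l|l|}\hline
 & $(g,\delta,m)$ & Condition\\\hline
P1 & $(1,1,1)$ & \\\hline
P2 & $(b(\ell),|S|,\ell)$ & $S$ is a $p$-spectrum modulo $\ell$\\\hline
P3 & $(2b(\nu),b(\nu),\nu)$ & $\nu$ is a power of a Fermat prime $\ell\neq p$\\\hline
P4 & $(4,1,15)$ & $p=2$\\\hline
P5 & $(1,0,8)$, $(2,0,24)$ & $p=2$\\\hline
P6 & $(b(p^k),0,4p^k)$ & $p\equiv3\bmod4$, $k\ge1$\\\hline
\end{tabular}
\end{table}

A prime is \cdef{special} if it has the form $2h_1h_2+1$ with $h_1\ne h_2$ odd primes; the first one is $31$. We call $(g,m)$ \cdef{tame} if every odd prime whose square divides $m$ is a Fermat prime, and $g<b(m)+(\ell-5)/2$ for every special prime $\ell\mid m$.

\begin{theorem}[Abelian varieties]\label{thm:av}
Let $(g,m)$ be tame.
\begin{enumerate}
\item The triple $(g,\delta,m)$ is the type of an abelian variety over some $\FF_q$ with $q$ a square if and only if it is a sum of geometric blocks.
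\item It is the type of an abelian variety over some finite field if and only if it is a sum of geometric blocks, or $4\mid m$ and it is a sum of $p$-blocks for some prime $p$.
\end{enumerate}
The ``if'' statements hold without tameness. For an abelian variety of dimension $g\le20$, the pair $(g,m)$ is always tame.
\end{theorem}

Table \ref{tab:45} gives the result in the first two new dimensions.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\caption{Serre--Frobenius groups $\UU(1)^\delta\times C_m$ of abelian fourfolds and fivefolds.}\label{tab:45}
\begin{tabular}{|c|c|l|}\hline
$g$&$\delta$&$m$\\\hline
4&0&1--10, 12, 14, 15, 16, 18, 20, 21, 24, 28, 30, 36, 40, 42, 60\\
 &1&1--10, 12, 14, 15, 18, 20, 21, 24, 28, 30, 36, 42, 56\\
 &2&1--8, 10, 12, 24\\
 &3&1, 2, 3, 4, 6, 8, 12\\
 &4&1\\\hline
5&0&1--12, 14, 15, 16, 18, 20, 21, 22, 24, 28, 30, 35, 36, 40, 42, 44, 45, 48, 56, 60, 70, 72, 84, 90, 120\\
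 &1&1--12, 14, 15, 16, 18, 20, 21, 24, 28, 30, 35, 36, 40, 42, 56, 60, 70, 84, 120, 168\\
 &2&1--10, 12, 14, 15, 18, 20, 21, 24, 28, 30, 36, 40, 42, 56, 60\\
 &3&1--8, 10, 12, 24\\
 &4&1, 2, 3, 4, 6, 8, 12\\
 &5&1\\\hline
\end{tabular}
\end{table}

The next two theorems hold for every $m$. Call $m$ \cdef{$p$-exceptional} if $p=2$ and $8\,\|\,m$, or if $p\equiv3\bmod4$, $p\mid m$ and $4\,\|\,m$. Put $\varepsilon(m)=1$ if $2\,\|\,m$ and no Fermat prime divides $m$, and $\varepsilon(m)=0$ otherwise.

\begin{theorem}[Angle rank]\label{thm:rank}
An abelian variety of type $(g,\delta,m)$ over $\FF_{p^d}$ satisfies
\[
\delta\le g-\rho(m)-\varepsilon(m),
\]
unless $d$ is odd and $m$ is $p$-exceptional, in which case $\delta\le g-\rho(m)+1$. Conversely, if $g\ge3b(m)$, then every $\delta$ with $0\le\delta\le g-\rho(m)-\varepsilon(m)$ occurs over some $\FF_q$ with $q$ a square.
\end{theorem}

\begin{theorem}[Component groups]\label{thm:comp}
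There is a $g$-dimensional abelian variety over a finite field with angle torsion order $m$ if and only if one of the following holds.
\begin{enumerate}
\item $b(m)\le g$.
\item $b(m)=g+1$, and $m$ is $p$-exceptional for a prime $p$ with the following property. Every odd prime $\ell\ne p$ dividing $m$ is a non-Fermat prime modulo which $p$ has odd order, except that $\ell=3$ is allowed when $p=2$ and $9\nmid m$.
\end{enumerate}
\end{theorem}

We do not obtain the classification by dimension for every non-tame pair. If $(g,m)$ is not tame and $g<3b(m)$, our necessary and sufficient conditions need not agree, and further blocks do exist (Example \ref{ex:31}). If it is not tame and $g\ge3b(m)$, the only undecided value is $\delta=g-\rho(m)+1$, for exceptional $m$.

In \cite{ABS} the groups are also studied up to conjugacy. In arbitrary dimension this is a problem of a different nature.

\begin{theorem}[Conjugacy classes]\label{thm:conj}
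For each finite group $\Delta$ of order $n\ge2$ there is an explicit torus $T_\Delta\subset\USp_{12n^2}(\CC)$ with the following property. It is conjugate to the Serre--Frobenius group of an abelian variety if and only if $\Delta$ is the Galois group of a totally real Galois extension of $\QQ$.
\end{theorem}

\subsection{Application to distributions of Frobenius traces}
The normalized traces of the powers of Frobenius are distributed according to the pushforward of the Haar measure of $\SF(A)$, and $m$ is the least degree of an extension over which this group becomes a torus \cite[Sections 2.3 and 2.4]{ABS}. Theorem \ref{thm:rank} determines the possible degrees from the number $g-\delta$ of independent relations among the eigenvalues.

\begin{coro}
As $A$ ranges over abelian varieties of all dimensions with $g-\delta\le r$, over fields of square order, the angle torsion order takes exactly the values $m$ with $\rho(m)+\varepsilon(m)\le r$. Over any finite field, $g-\delta\le1$ implies $m\in\{1,2,3,4,6,8,12\}$.
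\end{coro}

\begin{example}
Two phenomena appear that are absent for $g\le3$. The order $m=56$ occurs for fourfolds of angle rank $1$, but for no supersingular fourfold. The order $m=13$ occurs for sixfolds of angle rank $0$ and $2$, but not of angle rank $1$.
\end{example}

\subsection{Relation to other work}
\subsubsection{Low dimension}
For $g\le3$, Theorem \ref{thm:av} returns the lists in the introduction of \cite{ABS}, with one correction. The group $\UU(1)^2\times C_{24}$ listed there for threefolds does not occur, since $\rho(24)=3$. Relations modulo roots of unity are analyzed by Zarhin \cite{Za} for $g\le3$, and by Li \cite{Li4,Li5} for $g=4,5$, with a view to the Tate conjecture. Extending work of Howe and Zhu \cite{HZ}, Novoselov \cite{No} gives necessary conditions on the splitting degrees of simple ordinary varieties in any dimension. These degrees concern roots of unity that are quotients of two eigenvalues. Supersingular Weil numbers are described in \cite{Zh}.

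\subsubsection{Galois modules}
We use the standard description of $U\otimes\QQ$ through the Galois action on slopes, as in Dupuy, Kedlaya and Zureick-Brown \cite{DKZB} and Arango-Piñeros, Frengley and Vemulapalli \cite{AFV1,AFV2}. Computing ranks by the sums $\chi(\Phi)$ goes back to Kubota \cite{Ku}, and building Weil numbers from ideals goes back to Honda (see \cite{Ta}). It is shown in \cite{AFV2} that realizing a prescribed Galois action on slopes amounts to an inverse Galois problem with local conditions. Theorem \ref{thm:conj} is in that spirit, but only the compact group is prescribed. For component groups of Sato--Tate groups over number fields, see Guralnick and Kedlaya \cite{GK}.

\subsection{Outline}
Section \ref{sec:lattices} presents $\mu_m$ as a quotient of a Galois lattice of relations. The Galois group can be very complicated, and in Section \ref{sec:prelim} we replace it by a nilpotent subgroup that still surjects onto $(\ZZ/m)^\times$. Under this subgroup, different primes dividing $m$ use disjoint sets of relations. Moreover, each prime either occupies an orbit of the least possible size, or wastes so many dimensions that it causes no gap in the values of $\delta$. Section \ref{sec:real} realizes the blocks. Sections \ref{sec:square} and \ref{sec:nonsquare} prove the classification for square and non-square $q$, and Section \ref{sec:conj} treats conjugacy.

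\subsection{Notation}
Throughout, $q=p^d$ and $g\ge1$. We write $\nu=\ell^k\,\|\,n$ when $\nu>1$ is the exact power of the prime $\ell$ dividing $n$. For odd $\ell$, we let $e_\ell$ be the odd part of $\ell-1$. The \cdef{full} spectrum consists of all inessential odd characters, and has size
\[
f(\nu)=b(\nu)-\rho(\nu)=b(\nu)\bigl(1-\varphi(e_\ell)/e_\ell\bigr).
\]
The $j$-th cyclotomic polynomial is $\Psi_j$. If a finite group $H$ acts on a $\QQ$-vector space $W$, then $[W,H]$ is the $H$-stable complement of $W^H$.

\section{Frobenius relation lattices}\label{sec:lattices}

\subsection{Background on Weil numbers}
A \cdef{Weil pair} over $\FF_q$ consists of a product $E=\prod E_i$ of CM fields, of total degree $2g$, and an integral element $\pi\in E$ with $\pi\ol\pi=q$. The characteristic polynomials of such elements are exactly the $q$-Weil polynomials. Call the pair \cdef{effective} if $v(\pi)[E_v:\QQ_p]\in\ZZ$ for every place $v\mid p$ of $E$, normalized by $v(q)=1$. We use the Honda--Tate theorem in the following form \cite[Théorème 1 and Lemme 2]{Ta}: \emph{the Frobenius polynomials of abelian varieties over $\FF_q$ are exactly the characteristic polynomials of effective pairs.} Ordinary pairs, those with all $v(\pi)\in\{0,1\}$, are effective.

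\subsection{The space of relations}
Fix a Weil pair of type $(g,\delta,m)$. Let $X=\Hom(E,\CC)$, and let $G$ be the finite quotient of $\Gal(\ol\QQ/\QQ)$ that acts faithfully on $X$. Complex conjugation $c$ is central in $G$ and acts freely on $X$. Let $L$ be the lattice of functions $X\to\ZZ$ that are odd under $c$. It has rank $g$, and is spanned by the functions $[x]=1_x-1_{cx}$. Define
\[
u\colon L\to U,\quad u([x])=x(\pi)/\sqrt q,\qquad \Lambda=u^{-1}(\mu_m),\qquad V=\Lambda\otimes\QQ.
\]
Then $\dim V=g-\delta$. Let $\lambda\mapsto|\lambda|\in\ZZ/2$ be the homomorphism that sends every $[x]$ to $1$. We have
\begin{equation}\label{eq:equiv}
u(\sigma\lambda)=\bigl(\sigma(\sqrt q)/\sqrt q\bigr)^{|\lambda|}\,\sigma(u(\lambda)),\qquad\sigma\in\Gal(\ol\QQ/\QQ).
\end{equation}
In particular $V$ is $G$-stable. By Frobenius reciprocity, an odd Dirichlet character occurs in $L_\CC$ if and only if its field embeds in some $E_i$.

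Fix a valuation $v$ of $\ol\QQ$ with $v(q)=1$. Let $D\subset G$ be its decomposition group, and let $w=v\circ u$.

\begin{lemma}\label{lem:val}
The space $V$ is the common kernel of the $G$-translates of $w$. It contains every subrepresentation of $L_\QQ$ that has no nonzero $D$-fixed vector.
\end{lemma}
\begin{proof}
The number $u(\lambda)$ is a unit away from $p$, and its conjugates $\pm u(\sigma\lambda)$ have absolute value $1$. By Kronecker's theorem, it is a root of unity if and only if $w(\sigma\lambda)=0$ for all $\sigma$. The second claim holds because $w$ is $D$-invariant.
\end{proof}

\begin{lemma}\label{lem:prod}
Suppose that for several Weil pairs over $\FF_q$, of types $(g_i,\delta_i,m_i)$, no two of the Galois modules $L_{i,\QQ}/V_i$ share a constituent. Then their product has type $(\sum g_i,\sum\delta_i,\lcm m_i)$.
\end{lemma}
\begin{proof}
The modules $L_{i,\QQ}/V_i$ embed in $L_\QQ/V$, and their sum there is direct. So $\Lambda=\bigoplus\Lambda_i$.
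\end{proof}

The definitions of $S(D,\Phi)$ and $\fa_\Phi$ make sense for any CM field that is abelian over $\QQ$.

\begin{lemma}\label{lem:cm}
Let $E$ be an abelian CM field in which $p$ is unramified, and let $\fp$ be the prime given by $v$. A pair $(E,\pi)$ is effective if and only if $(\pi)^{|D|}=\fa_\Phi^d$ for some CM type $\Phi$. In that case $S(D,\Phi)$ is the set of characters of $L_\CC/V_\CC$. Every $\Phi$ arises from a pair with $q$ a square and $m=1$.
\end{lemma}
\begin{proof}
The equality of ideals says that $|D|\,v(\sigma\pi)=|\Phi\cap\sigma D|$ for all $\sigma$. Since $v(\sigma\pi)+v(c\sigma\pi)=1$, a suitable $\Phi$ exists exactly when the left sides are integers. The Fourier coefficient of $\sigma\mapsto w([\sigma])$ at an odd character $\chi$ is then $\chi(\Phi)$ if $\chi|_D=1$, and $0$ otherwise. Now apply Lemma \ref{lem:val}. Given $\Phi$, write $\fa_\Phi^j=(\gamma)$ with $j\ge1$, and take for $\pi$ a sufficiently divisible power of $p^{j|D|}\gamma/\ol\gamma$.
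\end{proof}

\subsection{The Galois action on the torsion}

\begin{lemma}\label{lem:cases}
Every Weil pair falls under one of the following cases.
\begin{enumerate}
\item[(I)] There is a surjection $\omega\colon G\to(\ZZ/m)^\times$, congruent to the cyclotomic character modulo the odd part of $m$, such that some $G$-stable lattice in $V$ maps equivariantly onto $\ZZ/m$ with the action $\omega$.
\item[(II)] The integer $d$ is odd and $m$ is $p$-exceptional. The lattice $\Lambda$ maps equivariantly onto $\mu_n$, where $n=m/2$ if $p=2$ and $n=m/4$ otherwise. If $p=2$, it also maps onto $\ZZ/8$ with $G$ acting through the quadratic character of $\QQ(i)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $q$ is a square, then $u$ is equivariant and (I) holds. Suppose $q$ is not a square. By \eqref{eq:equiv}, $u$ is equivariant on $\Lambda_0=\{\lambda\in\Lambda:|\lambda|=0\}$, so (I) holds if $u(\Lambda_0)=\mu_m$.

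Otherwise $m$ is even and $(-1)^{|\lambda|}=u(\lambda)^{m/2}$ on $\Lambda$. Let $a$ be the cyclotomic character modulo $m$. Then $u(\sigma\lambda)=u(\lambda)^{\omega(\sigma)}$ on $\Lambda$, where $\omega(\sigma)=a(\sigma)$ if $\sigma$ fixes $\sqrt p$, and $\omega(\sigma)=a(\sigma)+m/2$ if not. Thus $\omega$ is a homomorphism $G\to(\ZZ/m)^\times$, which forces $4\mid m$.

The map $\omega$ is onto as soon as it takes the value $1+m/2$. It does so if $\sqrt p\notin\QQ(\zeta_m)$, and also if $\sqrt p\in\QQ(\zeta_{m/2})$. In the remaining case, the conductor of $\QQ(\sqrt p)$ divides $m$ but not $m/2$, so $m$ is $p$-exceptional. Then (II) holds, because $\omega\equiv a\bmod m/2$, and because for $p=2$ the values $a\equiv1,3,5,7\bmod 8$ give $\omega\equiv1,-1,1,-1\bmod8$.
\end{proof}

In case (I) we put $n=m$. In case (II) we have $b(n)=b(m)-1$ and $\rho(n)=\rho(m)-1$.

\section{Preliminary results}\label{sec:prelim}

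We keep the Weil pair and the integer $n$. Let $\omega\colon G\to(\ZZ/n)^\times$ be the surjection given by Lemma \ref{lem:cases}, with kernel $N$. Write $n=2^\kappa n_0$ with $n_0$ odd, and put
\[
t=g-b(n).
\]
A rational representation of a subgroup of $G$ \cdef{supports} a divisor $\nu$ of $n$ if some stable lattice in it maps equivariantly onto $\ZZ/\nu$. Thus $V$ supports $n$. If a subgroup has order prime to $\nu$ and acts trivially on $\ZZ/\nu$, then averaging shows that its invariants in the lattice still map onto $\ZZ/\nu$.

\subsection{Nilpotent subgroups}
A \cdef{frame} is a nilpotent subgroup $\Gamma\subset G$ with $c\in\Gamma$ and $\Gamma N=G$. The following is a standard argument in finite group theory.

\begin{lemma}
Every Sylow subgroup $P$ of $N$ is normalized by a frame.
\end{lemma}
\begin{proof}
By the Frattini argument, the normalizer of $P$ surjects onto $G/N$. Let $\Gamma_0$ be a minimal subgroup of this normalizer that still surjects. Every maximal subgroup of $\Gamma_0$ contains $\Gamma_0\cap N$, and so is normal, since $G/N$ is abelian. Hence $\Gamma_0$ is nilpotent, and we take $\Gamma=\Gamma_0\langle c\rangle$.
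\end{proof}

Fix a frame. For each prime $\ell$ write $\Gamma=\Gamma_\ell\times\Gamma^\ell$, where $\Gamma_\ell$ is the Sylow $\ell$-subgroup. For odd $\nu=\ell^k\,\|\,n$, let $\theta_\ell$ be a faithful character of $(\ZZ/\ell)^\times$, viewed on $G$ through $\omega$. Choose $\sigma_\ell\in\Gamma_\ell$ with $\omega(\sigma_\ell)\equiv1+\ell\bmod\nu$ and $\omega(\sigma_\ell)\equiv1\bmod n/\nu$. Let $H$ be the kernel of $\Gamma_2\to(\ZZ/n_0)^\times$. It surjects onto $(\ZZ/2^\kappa)^\times$.

Let $W$ be a rational representation of $\Gamma$. For odd $\ell\mid n$, let $W(\ell)$ be the subrepresentation whose complexification is the sum of the $\Gamma^\ell$-eigenspaces for the characters $\theta_\ell^j$ with $j$ odd. Define $W^*(\ell)\subset W(\ell)$ in the same way, using only $j$ prime to $\ell-1$. Finally, put $W(2)=[W^{\Gamma^2},H]$.

For odd $\ell$, the group $\Gamma_2$ acts on $W(\ell)$ through nontrivial characters of $(\ZZ/\ell)^\times$, while $H$ has no nonzero fixed vector in $W(2)$. So \emph{the spaces $W(\ell)$ for distinct primes $\ell$ have no common constituent}.

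A transitive $\Gamma$-set $Y$ \cdef{carries} the odd prime $\ell$ if $\theta_\ell$ is trivial on its stabilizers and $\sigma_\ell$ has a cycle of length at least $\ell^{k-1}$ on $Y$.

\begin{lemma}\label{lem:count}
Let $\nu=\ell^k\,\|\,n$, and suppose that $W$ supports $\nu$ through a lattice $M$.
\begin{enumerate}
\item If $\ell$ is odd, then $\dim W^*(\ell)\ge\rho(\nu)$, and $M\cap W(\ell)$ maps onto $\ZZ/\nu$.
\item If $\ell$ is odd and $W$ is contained in a permutation representation, then one of its orbits carries $\ell$. Every orbit $Y$ that carries $\ell$ has $\dim\QQ[Y](\ell)\ge b(\nu)$.
\item If $\ell=2$, then $W^{\Gamma^2}\ne0$ and $\dim W(2)\ge b(\nu)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The group $\Gamma^\ell$ acts on $\ZZ/\nu$ through the Teichmüller character. So the Teichmüller eigenspace $M'$ of $M\otimes\ZZ_\ell$ maps onto $\ZZ/\nu$, which gives the second claim. The minimal polynomial of $\sigma_\ell$ on $M'$ is a product of distinct polynomials $\Psi_{\ell^j}$, and its value at $1+\ell$ is divisible by $\ell^k$. Each $\Psi_{\ell^j}(1+\ell)$ has valuation $1$, so there are at least $k$ factors. Hence $M'$ has rank at least $\ell^{k-1}$, and $\sigma_\ell$ has an eigenvalue of order at least $\ell^{k-1}$ on it. Since $W$ is rational, the same holds for the eigenspace of each of the $\varphi(\ell-1)$ faithful characters of $(\ZZ/\ell)^\times$.

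(2) The eigenvalue just found appears in the $\theta_\ell$-eigenspace of some orbit, and that orbit carries $\ell$. If $Y$ carries $\ell$, then $\ell^{k-1}$ divides $|Y|$, so $Y$ has at least $\ell^{k-1}$ orbits under $\Gamma^\ell$. Each of them contributes all $(\ell-1)/2$ odd powers of $\theta_\ell$.

(3) The group $\Gamma^2$ acts trivially on $\ZZ/2^k$, so we may replace $W$ by $W^{\Gamma^2}$, which is therefore nonzero. Now $W=W^H\oplus W(2)$. For $k\le2$ the bound is clear.

Let $k\ge3$, and choose $\sigma\in H$ acting on $\ZZ/2^k$ as $5$. The number $\Psi_1(5)$ has valuation $2$, and $\Psi_{2^j}(5)$ has valuation $1$ for $j\ge1$. So at least $k-2$ distinct polynomials $\Psi_{2^j}$ with $j\ge1$ divide the characteristic polynomial of $\sigma$ on $W(2)$.

Suppose that $\dim W(2)<2^{k-2}$. Then this characteristic polynomial is $\Psi_2Q$, where $Q=\prod_{j=2}^{k-2}\Psi_{2^j}$, and $\dim W(2)$ is odd. Irreducible rational representations of a $2$-group have $2$-power dimension, so $H$ stabilizes a line in $W(2)$. This must be the $(-1)$-eigenline of $\sigma$. Therefore $H$ acts on $Q(\sigma)M$ through a group of order at most $2$. But the image of $Q(\sigma)M$ in $\ZZ/2^k$ is cyclic of order $8$, and $H$ acts on it through all of $(\ZZ/8)^\times$. This is a contradiction.
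\end{proof}

Applying the lemma to $V\subset L_\QQ$ gives
\begin{equation}\label{eq:basic}
t\ge0\qquad\text{and}\qquad g-\delta\ge\rho(n).
\end{equation}

\subsection{Rigid and flexible primes}
An odd non-Fermat prime $\ell$, with $\nu=\ell^k\,\|\,n$, is \cdef{rigid} if $t<b(\nu)(1-1/e_\ell)$, and \cdef{flexible} otherwise. A flexible prime satisfies $0<f(\nu)<t$.

For each odd $\ell\mid n$, choose a $\Gamma$-orbit $Y_\ell\subset X$ that carries $\ell$. For any orbit $Y$, let $n_Y$ be the product of the odd $\ell^k\,\|\,n$ with $Y_\ell=Y$. Let $L_Y\subset L_\QQ$ be the space of functions supported on $Y$, and put
\[
z_Y=\dim L_Y(2),\qquad t_Y=\tfrac12|Y|-b(n_Y)-z_Y.
\]
Lemma \ref{lem:count} gives
\begin{equation}\label{eq:slack}
t_Y\ge0,\qquad \sum_Yz_Y\ge b(2^\kappa),\qquad t=\sum_Yt_Y+\Bigl(\sum_Yz_Y-b(2^\kappa)\Bigr).
\end{equation}
Let $h_Y$ be the common size of the $H$-orbits in $Y$. We claim that
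\begin{equation}\label{eq:div}
h_Y\prod_{\ell\text{ carried by }Y}\varphi(\ell^k)\quad\text{divides}\quad|Y|.
\end{equation}
Indeed, let $K$ be the kernel of $\Gamma\to\prod_{\ell\mid n_0}(\ZZ/\ell)^\times$. The number of $K$-orbits in $Y$ is divisible by the product of the $\ell-1$ over the carried primes. The nilpotent group $K$ contains $H$ and every $\sigma_\ell$. So the common size of its orbits is divisible by $h_Y$, and by $\ell^{k-1}$ for each carried $\ell$.

\begin{lemma}\label{lem:rigid}
Let $\ell$ be rigid. Then $Y_\ell$ is the only orbit that carries $\ell$, and $|Y_\ell|=\varphi(\nu)$. If moreover $\nu=\ell$, then exactly one factor $E_i$ contains $\QQ(\zeta_\ell)$. It equals $\QQ(\zeta_\ell)$, we have $Y_\ell=\Hom(E_i,\CC)$, and the essential characters of $L_{Y_\ell}$ lie in $V$.
\end{lemma}
\begin{proof}
Let $Y$ carry $\ell$. Write $|Y|=j\varphi(\nu)$ and $h=h_Y$, and let $n'$ be the prime-to-$\ell$ part of $n_Y$. By \eqref{eq:div}, $h\varphi(n')$ divides $j$, so $b(n')\le j/h-1$.

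The size of $\ol Y=Y/\Gamma^2$ is the $2$-part of $|Y|$, and its $H$-orbits have size $h$. The character $\theta_\ell^{e_\ell}$ shows that $c$ acts freely on $\ol Y/H$. With $B=b(\nu)/e_\ell\ge1$, we get
\[
z_Y=\tfrac12|\ol Y|(1-1/h)\le Bj(1-1/h),\qquad\text{so}\qquad b(n')+z_Y\le B(j-1).
\]
Thus $t_Y\ge(j-1)b(\nu)(1-1/e_\ell)$, and we may add $b(\nu)$ to the right side if $Y\ne Y_\ell$. Since $t_Y\le t$, we must have $j=1$ and $Y=Y_\ell$.

Now let $\nu=\ell$, and let $P$ be a Sylow $\ell$-subgroup of $N$. Then $V^P$ supports $n/\ell$, and $L_\QQ^P$ is the odd part of $\QQ[X/P]$. Lemma \ref{lem:count}, for a frame that normalizes $P$, gives $\dim L_\QQ^P\ge b(n)-b(\ell)$. If $P\ne1$, then $\dim[L_\QQ,P]\ge\ell-1$, whence $t\ge b(\ell)$. So $P=1$.

It follows that $V^N$ supports $\ell$. By Lemma \ref{lem:count}(1), $V_\CC$ contains a character $\theta_\ell\eta$ of $G$, with $\eta$ of $\ell$-power order. Hence some $E_i$ contains $\QQ(\zeta_\ell)$. For any such $E_i$, every $\Gamma$-orbit in $\Hom(E_i,\CC)$ carries $\ell$, so this set is $Y_\ell$. Finally, the $\theta_\ell$-eigenspace of $\Gamma^\ell$ in $L_\CC$ is a line supported on $Y_\ell$, and it lies in $V_\CC$.
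\end{proof}

\subsection{The range of the angle rank}
Let $\ell$ be rigid, and choose $\tau\in\Gamma^\ell$ that generates $(\ZZ/\ell)^\times$. Then $\sigma_\ell\tau$ acts on $Y_\ell$ as a single cycle, and $c$ acts as a power of it. This identifies $L_{Y_\ell}$, as a module over a cyclic group, with the odd functions on $(\ZZ/\nu)^\times$. The inessential part $I_\ell\subset L_{Y_\ell}$ is $\Gamma$-stable, being a sum of isotypic components for $\Gamma^\ell$. The characters of $I_\ell/(V\cap I_\ell)$ form a spectrum $S_\ell$.

If $\nu=\ell$, then $S_\ell$ is determined by the factor $\QQ(\zeta_\ell)$ of $E$, and does not depend on the frame. If in addition the pair is effective, then \emph{$S_\ell$ is geometric}. This follows from Lemmas \ref{lem:cm} and \ref{lem:rigid} when $\ell\ne p$, while $S_p$ is empty by Lemma \ref{lem:val}. Put
\[
s=\sum_{\ell\text{ rigid}}|S_\ell|,\qquad F=\sum_{\ell\text{ flexible}}f(\ell^k).
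\]

\begin{prop}\label{prop:range}
We have $s\le\delta\le s+F+t$. If $\delta=s+F+t$, then $\dim V(2)=b(2^\kappa)$, $\dim V^*(\ell)=\rho(\ell^k)$ for all odd $\ell^k\,\|\,n$, and
\begin{equation}\label{eq:V}
V=V(2)\oplus\bigoplus_{\ell\mid n_0}V^*(\ell)\oplus\bigoplus_{\ell\text{ rigid}}(V\cap I_\ell).
\end{equation}
\end{prop}
\begin{proof}
The modules $I_\ell/(V\cap I_\ell)$ embed in $L_\QQ/V$ and share no constituent, so $s\le\delta$. By Lemma \ref{lem:count}, the right side of \eqref{eq:V} has dimension at least
\[
\rho(n)+\sum_{\ell\text{ rigid}}\bigl(f(\ell^k)-|S_\ell|\bigr)=b(n)-F-s.
\]
Compare this with $\dim V=b(n)+t-\delta$.
\end{proof}

\section{Realization of the blocks}\label{sec:real}

In this section we prove the ``if'' statements of Theorems \ref{thm:weil} and \ref{thm:av}.

\subsection{CM types with full spectrum}

\begin{lemma}\label{lem:full}
If the odd prime power $\nu=\ell^k$ is not a special prime, then the full spectrum modulo $\nu$ is geometric.
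\end{lemma}
\begin{proof}
Let $h_1,\dots,h_j$ be the odd primes dividing $\ell-1$. We may assume $j\ge1$, and we take $D=1$. Let $B_i\subset(\ZZ/\nu)^\times$ be the subgroup of order $h_i$, and let $B=\prod B_i$ have index $M$. For an odd character $\chi$, put $I=\{i:\chi|_{B_i}=1\}$. Then $\chi$ is essential if and only if $I$ is empty.

Choose a generator $\gamma$ of $(\ZZ/\nu)^\times$, and put $z=\chi(\gamma)$. The set $\Phi_0=\bigcup_{0\le a<M/2}\gamma^aB$ is a CM type. We have $\chi(\Phi_0)=2|B|/(1-z)$ if $\chi|_B=1$, and $\chi(\Phi_0)=0$ otherwise. If $j=1$, this CM type works.

If $j\ge2$, we choose disjoint cosets $x_iB_i\subset\Phi_0$, and form $\Phi$ by replacing each of them with its negative. Then
\[
\chi(\Phi)=\chi(\Phi_0)-2\sum_{i\in I}h_i\chi(x_i).
\]
This vanishes when $I$ is empty. We must make it nonzero in all other cases.

Suppose $j=2$. Since $\nu$ is not special, $M\ge4$, and we take $x_1=1$ and $x_2=\gamma$. The sum is nonzero if $|I|=1$. If $|I|=2$, its vanishing would give $h_1h_2=(1-z)(h_1+h_2z)$. The right side is prime to $h_1$, because $z$ has even order. So this is impossible.

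Suppose $j\ge3$. Let $x_i$ generate $B_{i+1}$, with indices modulo $j$. These cosets are disjoint. If $|I|=j$, the real part of $\chi(\Phi)$ is the odd integer $|B|-2\sum h_i$. If $0<|I|<j$, choose $i\in I$ with $i+1\notin I$. Then $\chi(x_i)$ is a primitive $h_{i+1}$-th root of unity, while the other terms lie in a cyclotomic field of conductor prime to $h_{i+1}$. So $\chi(\Phi)\ne0$.
\end{proof}

For a special prime $\ell$ we use instead the \cdef{doubled block} $(\ell-1,\ \ell-1-\rho(\ell),\ \ell)$.

\begin{lemma}\label{lem:double}
Let $\ell=2h_1h_2+1$ be special, and let $K\not\subset\QQ(\zeta_\ell)$ be imaginary quadratic. Then $K(\zeta_\ell)$ has a CM type $\Phi$ for which the odd characters with $\chi(\Phi)=0$ are exactly the essential characters modulo $\ell$.
\end{lemma}
\begin{proof}
Write the Galois group as $\ZZ/h_1\times\ZZ/h_2\times\{\pm1\}^2$, where the signs $\epsilon_1,\epsilon_2$ give the actions on $\sqrt{-\ell}$ and on $K$. Put $w_1(x,y)=1_{x=0}-1_{y=0}$ and $w_2=1-|w_1|$. The function $\epsilon_1w_1+\epsilon_2w_2$ is odd and takes the values $\pm1$. Let $\Phi$ be the set where it is $1$.

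A character of $\ZZ/h_1\times\ZZ/h_2$ is nontrivial on neither factor, on the first only, on the second only, or on both. The corresponding Fourier coefficients of $w_1$ are $h_2-h_1$, $h_2$, $-h_1$ and $0$. Those of $w_2$ are $h_1h_2-h_1-h_2+2$, $2-h_2$, $2-h_1$ and $2$.
\end{proof}

\subsection{Fields of square order}

\begin{lemma}\label{lem:twist}
Let $\nu=\ell^k$ be odd. Let $E$ be $\QQ(\zeta_\nu)$, or a field $K(\zeta_\ell)$ as above with $\nu=\ell$. Suppose that $(E,\pi)$ has angle torsion order $m_0\mid4$, and that the essential characters modulo $\nu$ lie in $V$.
\begin{enumerate}
\item The pair $(E,\zeta_\nu\pi)$ has the same space $V$, and angle torsion order $m_0\nu$.
\item If $E=\QQ(\zeta_\nu)$, $m_0=1$, and the odd characters of $2$-power order lie in $V$, then $(E,-\zeta_\nu\pi)$ has angle torsion order $2\nu$.
\end{enumerate}
\end{lemma}
\begin{proof}
Twisting by $\zeta_\nu$ multiplies $u$ by the equivariant map $L\to\mu_\nu$ that sends $[x]$ to $x(\zeta_\nu)$. Let $\lambda$ be the sum of the one or two elements $[x]$ with $x(\zeta_\nu)=\zeta_\nu$. Project $\lambda$ in $L\otimes\ZZ_\ell$ onto the Teichmüller eigenspace of the subgroup of order $\ell-1$ in $(\ZZ/\nu)^\times$. The result involves only essential characters, so it lies in $\Lambda\otimes\ZZ_\ell$. It maps to $\zeta_\nu$ or $\zeta_\nu^2$. This proves (1).

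Twisting by $-1$ multiplies $u(\lambda)$ by $(-1)^{|\lambda|}$. In (2), the sum of the $[x]$ over the largest subgroup of odd order lies in $\Lambda$, and has an odd number of terms.
\end{proof}

\begin{prop}\label{prop:real}
Every sum of blocks is the type of a Weil pair with $q$ a square. Every sum of geometric blocks and doubled blocks is the type of an effective pair with $q$ a square.
\end{prop}
\begin{proof}
To each block $(1,1,1)$ and each doubled block, attach its own prime $l\equiv3\bmod4$ with $l\nmid m$. We realize each block under a congruence condition on $p$.

For $(1,0,1)$ and $(1,0,2)$, take the elliptic curves with $\pi=\pm\sqrt q$. For $(2^{k-2},0,2^k)$, require $p\equiv-1\bmod2^k$ and take $\pi=\zeta_{2^k}\sqrt q\in\QQ(\zeta_{2^k})$. This is effective because the local degrees are $2$. For $(1,1,1)$, require $p\equiv1\bmod l$ and apply Lemma \ref{lem:cm} to $\QQ(\sqrt{-l})$. For a doubled block, require $p\equiv1\bmod l\ell$, and apply Lemmas \ref{lem:double}, \ref{lem:cm} and \ref{lem:twist} with $K=\QQ(\sqrt{-l})$.

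For a block B3 or B4 with $S=S(D,\Phi)$, require that $p$ generate $D$ modulo $\nu$, and apply Lemmas \ref{lem:cm} and \ref{lem:twist}. For a non-geometric $S$, require $p\equiv1\bmod\nu$. Let $\gamma$ generate a power of $\fp$, and let $\xi\in\ZZ[(\ZZ/\nu)^\times]$ be a nonzero multiple of the idempotent of $S$. For large $j$, the element $p^j(\gamma/\ol\gamma)^\xi$ is integral, and the characters of its module $L_\CC/V_\CC$ are those in $S$. Raise it to a power to remove the torsion, and apply Lemma \ref{lem:twist}.

The moduli of these conditions are pairwise coprime, so Dirichlet's theorem provides a prime $p$. Each construction works for all sufficiently divisible $d$. The characters of $L_\CC/V_\CC$ for different blocks have coprime conductors, so Lemma \ref{lem:prod} applies.
\end{proof}

\subsection{Fields of non-square order}

\begin{prop}\label{prop:preal}
Every sum $(g,\delta,m)$ of $p$-blocks with $4\mid m$ is the type of an effective pair over $\FF_{p^d}$, for some odd $d$.
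\end{prop}
\begin{proof}
The sum contains a block P5 or P6. So for the other blocks we may ignore a factor $2$ or $4$ in the angle torsion order. Each construction below works for all odd multiples of one odd $d$, by raising $\beta$ to odd powers.

For P5, take $\zeta_8\sqrt q\in\QQ(i)$ and $\zeta_3\zeta_8\sqrt q\in\QQ(\zeta_{12})$. For P6, take $\zeta_{p^k}\sqrt{-q}\in\QQ(\zeta_{p^k})$. The local degrees are even, so these pairs are effective.

For P2, the given generator $\beta$ defines an effective pair with $d$ odd. We have $u(\Lambda)\subset\mu_{4\ell}$, since the squares of these roots of unity lie in $\QQ(\zeta_\ell)$. Apply Lemma \ref{lem:twist} to $\beta^\ell$.

For P4, let $\beta=(\sqrt5+\sqrt{-3})/2$. This is an ordinary $2$-Weil number with conjugates $\pm\beta,\pm\ol\beta$. Take $\pi=\zeta_{15}\beta^d\in\QQ(\zeta_{15})$. One of its conjugates is $-\zeta_{15}\pi$, so its type is $(4,1,30)$. The module $L_\QQ/V$ is the character of $\QQ(\sqrt{-15})$.

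For P3 let $K^+$ be the real subfield of $\QQ(\zeta_\nu)$, and for P1 let $K^+=\QQ$. Choose a prime $l\equiv1\bmod8pm$, different for each such block, and a prime $\mathfrak l\mid l$ of $K^+$. Since $q$ is a square modulo $l$, there is an integer $\tau$ of $K^+$ with $\tau\equiv1\bmod p$ and $\tau^2\equiv4q+l\bmod\mathfrak l^2$, and with $\tau\equiv0$ modulo the other primes above $l$. We can choose $\tau$ bounded independently of $d$. For large odd $d$, a root $\beta$ of $T^2-\tau T+q$ is then an ordinary $q$-Weil number.

The extension $K^+(\beta)/K^+$ is ramified at $\mathfrak l$ and at no other prime above $l$. So inertia at $l$ interchanges a single pair of conjugate embeddings of $K^+(\beta)$. The module $L_\QQ$ of this field is therefore irreducible and ramified at $l$. Since $w\ne0$, the pair $(K^+(\beta),\beta)$ has $V=0$. This realizes P1. For P3, take $\zeta_\nu\beta\in K^+(\beta,\zeta_\nu)$. It is conjugate to $\zeta_\nu^{-1}\beta$, so its group $U$ is $\mu_\nu\times\ZZ^{b(\nu)}$.

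Comparing ramification shows that Lemma \ref{lem:prod} applies to the product.
\end{proof}

\begin{lemma}\label{lem:odd}
Let $\ell\ne p$ be an odd prime, and let $K_\ell$ be the largest subfield of $\QQ(\zeta_\ell)$ of $2$-power degree. If $p$ has odd order modulo $\ell$, then $K_\ell$ contains an ordinary $p^d$-Weil number with $d$ odd.
\end{lemma}
\begin{proof}
We first recall why every subfield $K\subset K_\ell$ has odd narrow class number. Its narrow Hilbert $2$-class field is a Galois $2$-extension of $\QQ$, ramified at no finite prime other than $\ell$. The Galois group has cyclic abelianization, so it is cyclic. This field is therefore totally ramified at $\ell$, and equals $K$.

The field $K_\ell$ is CM, and $p$ splits completely in it. For any CM type, we have $\fa_\Phi^d=(\gamma)$ with $d$ odd. Then $\gamma\ol\gamma/p^d$ is a totally positive unit of the real subfield. It is thus the square of a real unit $\eta$, and we take $\gamma/\eta$.
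\end{proof}

For $\ell=7$ or $11$, it follows that the only $p$-spectrum consists of the quadratic character, and that it exists exactly when $p$ is a nonzero square modulo $\ell$. This is all that is needed to read Table \ref{tab:45} from Theorem \ref{thm:av}.

\section{Classification over fields of square order}\label{sec:square}

In this section we prove Theorems \ref{thm:weil}, \ref{thm:av}(1) and \ref{thm:rank}. We keep the notation of Section \ref{sec:prelim}.

\begin{lemma}\label{lem:fill}
Suppose that spectra of total size $s$ are given at the rigid primes. Let $t'\in\{t-1,t\}$, and assume $s\le\delta\le s+F+t'$. Then $t'\ge0$, and $(b(n_0)+t',\delta,n_0)$ is a sum of $t'$ blocks B1 and of blocks B3. The latter use the given spectra at the rigid primes, and empty or full spectra at the others.
\end{lemma}
\begin{proof}
This is clear if there is no flexible prime. Otherwise $0<f(\nu)\le t'$ at every flexible prime. Start with empty spectra there, and change them to full spectra one at a time. The total size $s'$ goes from $s$ to $s+F$ in steps of at most $t'$. So at some stage $0\le\delta-s'\le t'$, and blocks B1 make up the difference.
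\end{proof}

\begin{prop}\label{prop:I}
In case (I), the type $(g,\delta,m)$ is a sum of blocks. If the pair is effective and $(g,m)$ is tame, it is a sum of geometric blocks.
\end{prop}
\begin{proof}
We use the inequalities of Proposition \ref{prop:range}. If $\kappa\ne1$, apply Lemma \ref{lem:fill} with $t'=t$, and add the block $(2^{\kappa-2},0,2^\kappa)$ when $\kappa\ge2$. If $\kappa=1$ and $\delta<s+F+t$, apply it with $t'=t-1$, and add $(1,0,2)$.

Suppose that $\kappa=1$ and $\delta=s+F+t$. Then \eqref{eq:V} holds with $V(2)=0$. By Lemma \ref{lem:count}(3), one of its summands has a nonzero $\Gamma^2$-fixed vector. If this summand is $V^*(\ell)$, then $\ell$ is a Fermat prime. If it is $V\cap I_\ell$, then $S_\ell$ omits the odd characters of $2$-power order, which form a single Galois orbit. In both cases, apply Lemma \ref{lem:fill} with $t'=t$, and replace the block B3 at $\ell$ by the block B4.

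Now let the pair be effective, with $(g,m)$ tame. Every rigid prime has exponent $1$, so its spectrum is geometric. A special prime has $b(\ell)(1-1/e_\ell)=(\ell-3)/2>t$, so it is rigid. The full spectra at the flexible primes are then geometric by Lemma \ref{lem:full}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:weil} and \ref{thm:av}(1)]
For square $q$ we are in case (I), so these follow from Propositions \ref{prop:real} and \ref{prop:I}.

We also check tameness for $g\le20$, over any finite field. By \eqref{eq:basic} we have $b(n_0)\le20$, while $b(\ell^2)\ge21$ for $\ell\ge7$. A special prime $\ell\mid m$ gives $b(m)+(\ell-5)/2\ge28$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
The inequalities follow from \eqref{eq:basic}, except when $\varepsilon(m)=1$. In that case $V^{\Gamma^2}$ is nonzero and shares no constituent with any $V^*(\ell)$, which gives one more relation.

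For the converse, let $\nu\,\|\,m$ be odd. We claim that $(3b(\nu)-1,\delta,\nu)$ is a sum of geometric and doubled blocks whenever $0\le\delta\le3b(\nu)-1-\rho(\nu)$. The empty spectrum and blocks B1 give all $\delta\le2b(\nu)-1$. The triple $(2b(\nu),2b(\nu)-\rho(\nu),\nu)$ is a doubled block, or a sum of geometric blocks by Lemma \ref{lem:full}. Adding blocks B1 to it gives the remaining values.

Add these triples over all odd $\nu$. If $m$ is even, supply its $2$-part with a block B2, except that for $2\,\|\,m$ we use B4 at a Fermat prime when there is one. The total dimension is at most $\max(3b(m),1)$. Adding blocks B1 gives every $\delta$ in the stated range, and Proposition \ref{prop:real} applies.
\end{proof}

\begin{example}\label{ex:31}
The full spectrum modulo $31$, of size $7$, is not geometric. Otherwise $D=1$, and the CM type would give a $\{\pm1\}$-valued function on $\ZZ/3\times\ZZ/5$ of the form $w'(x)+w''(y)$, with neither term constant. Such a sum takes at least three values.

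Hence $(15,7,31)$ is the type of a Weil polynomial, but not of an abelian variety. The doubled block $(30,22,31)$ is the type of an abelian variety, but is not a sum of geometric blocks. So the tameness hypothesis cannot simply be dropped from Theorem \ref{thm:av}.
\end{example}

\section{Classification over fields of non-square order}\label{sec:nonsquare}

In this section we prove Theorems \ref{thm:comp} and \ref{thm:av}(2). It remains to study case (II), where $\kappa\in\{0,2\}$. Here the decomposition group matters, so we must pass from a frame back to the whole Galois group.

\subsection{The case of equality}

\begin{lemma}\label{lem:stable}
Assume case (II). Suppose either that $t=0$ and $W=L_\QQ$, or that every rigid prime has exponent $1$, $\delta=s+F+t$ and $W=V$. Then $W=\bigoplus_{\ell\mid n}W(\ell)$, and the summands are $G$-stable. For odd $\ell$, the kernel of $\theta_\ell$ in $G$ acts on $W(\ell)$ through an $\ell$-group.
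\end{lemma}
\begin{proof}
The hypotheses do not depend on the frame. So the decomposition holds for every frame, by Lemma \ref{lem:count} or Proposition \ref{prop:range}.

Let $P$ be a Sylow $h$-subgroup of $N$, and use a frame that normalizes $P$. For $\ell\ne h$, the space $V^P$ supports $\ell^k$. The dimension of $W(\ell)$ equals the lower bound in Lemma \ref{lem:count}, so $W(\ell)\subset W^P$. The one exception to this dimension count is a rigid prime when $W=V$, and then $N$ acts trivially on $W(\ell)$ by Lemma \ref{lem:rigid}. Putting $W(h)=0$ for $h\nmid n$, we obtain
\begin{equation}\label{eq:sylow}
[W,P]\subset W(h).
\end{equation}

Suppose that $h=2$ and that $P$ acts nontrivially. Then $\kappa=2$, the space $W(2)$ is a line, and some element of $P$ acts by $-1$ on this line and trivially on the other summands. An element of $H$ with $\omega\equiv-1\bmod4$ acts in the same way. This is impossible, because the action on $W$ determines $\omega$.

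So $N$ acts on $W$ through a group of odd order, which is solvable by the Feit--Thompson theorem \cite{FT}. It also follows that, for every frame, $\Gamma_2$ maps onto a Sylow $2$-subgroup of the image of $G$ in $\GL(W)$. Since $\Gamma_2$ determines the decomposition, the decompositions given by different frames are conjugate under $G$.

Let $W'\subset W$ be $G$-irreducible. If $N$ acts trivially on $W'$, then $W'$ is $\Gamma$-irreducible and lies in one summand. Otherwise, the image of $N$ in $\GL(W')$ has a nontrivial characteristic $h$-subgroup for some prime $h$. This subgroup has no nonzero fixed vector, so $W'\subset[W,P]\subset W(h)$ for a suitable frame. By conjugacy, the same inclusion holds for every frame.

Hence the summands are $G$-stable and independent of the frame. By \eqref{eq:sylow}, $N$ acts on $W(\ell)$ through an $\ell$-group. So does $\Gamma\cap\ker\theta_\ell$, and the last claim follows from $G=N\Gamma$.
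\end{proof}

\subsection{Component groups}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
If $b(m)\le g$, then $(g,0,m)$ is a sum of blocks with empty spectra, and so it occurs.

Suppose that condition (2) holds. Start with the block P5 or P6 that belongs to $m$. For each remaining $\nu=\ell^k\,\|\,m$, take $\zeta_\nu\beta\in\QQ(\zeta_\nu)$, with $\beta$ a suitable odd power of the number in Lemma \ref{lem:odd}. Since $\ell$ is not a Fermat prime, $K_\ell$ has no essential character, and its only roots of unity are $\pm1$. By Lemmas \ref{lem:twist} and \ref{lem:prod}, the product is an effective pair of dimension $b(m)-1$ and angle torsion order $m$.

Conversely, suppose that $b(m)>g$. By \eqref{eq:basic} we are in case (II) with $t=0$, so $b(m)=g+1$. Let $\nu=\ell^k\,\|\,n$ be odd with $\ell\ne p$, and put $Y=Y_\ell$. By \eqref{eq:slack}, we have $|Y|/2=b(n_Y)+z_Y$ and $z_Y\le b(2^\kappa)\le1$. By \eqref{eq:div}, we have $|Y|\ge h_Y\varphi(n_Y)$, where $h_Y\ge2$ if $z_Y=1$. So either $\nu=3$ and $p=2$, or $|Y|=\varphi(\nu)$.

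Assume the latter. Then $L_Y=L_\QQ(\ell)$ is $G$-stable by Lemma \ref{lem:stable}, so $Y=\Hom(E_i,\CC)$ for some $i$. The orbits of $\ker\theta_\ell$ on $Y$ have $\ell$-power size, so their number is divisible by $\ell-1$. Thus $E_i\supset\QQ(\zeta_\ell)$, and $[E_i:K_\ell]$ is odd.

Let $\beta$ be the norm to $K_\ell$ of the component of $\pi$ in $E_i$. Then $\beta\ol\beta$ is an odd power of $p$. As $p$ is unramified in $K_\ell$, we get $v(\beta)\ne v(\ol\beta)$. So complex conjugation is not in the decomposition group of $p$ in $K_\ell$, which means that $p$ has odd order modulo $\ell$. It also follows that $L_Y\not\subset V$. If $\ell$ were a Fermat prime, then $\dim V(\ell)\ge\rho(\nu)=\dim L_Y$ would give $L_Y\subset V$. So condition (2) holds.
\end{proof}

\subsection{Angle ranks}

\begin{proof}[Proof of Theorem \ref{thm:av}(2)]
Sufficiency is Propositions \ref{prop:real} and \ref{prop:preal}. For necessity, take an effective pair with $(g,m)$ tame, whose type is not a sum of geometric blocks. By Proposition \ref{prop:I}, we are in case (II). We show that the type is a sum of $p$-blocks.

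\smallskip\noindent\emph{Step 1: we have $\delta=s+F+t$.}
Since $t=g-b(m)+1$, tameness again makes every special prime rigid. If $\delta<s+F+t$, apply Lemma \ref{lem:fill} with $t'=t-1$, and add $(2,0,8)$ if $p=2$, or $(1,0,4)$ if $p$ is odd. This writes the type as a sum of geometric blocks, contrary to assumption. So Lemma \ref{lem:stable} applies to $V$.

\smallskip\noindent\emph{Step 2: non-Fermat primes.}
Let $\ell\mid n$ be an odd non-Fermat prime. By \eqref{eq:V} we have $\dim V(\ell)<\ell-1$, so no $\ell$-group acts nontrivially on $V(\ell)$. Thus $G$ acts on it through $(\ZZ/\ell)^\times$, and some $E_i$ contains $\QQ(\zeta_\ell)$.

Suppose that $\ell\ne p$ is rigid. Then $\QQ(\zeta_\ell)$ contains a $q$-Weil number, and $d$ is odd, so $p$ has odd order modulo $\ell$. By Lemma \ref{lem:cm}, $S_\ell$ is a $p$-spectrum.

Suppose that $\ell$ is flexible. The inessential odd characters modulo $\ell$ occur in $L_\CC$ but not in $V_\CC$. By Lemma \ref{lem:val}, they are trivial on $D$. In particular $\ell\ne p$, and $p$ has odd order modulo $\ell$.

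\smallskip\noindent\emph{Step 3: the case $p\ge7$.}
Here $p\equiv3\bmod4$ is not a Fermat prime. By Step 2 it is rigid, and $S_p$ is empty. The quadratic character modulo $p$ forms a geometric spectrum, with $D$ the group of squares. If $t\ge1$, we can use it in place of $S_p$. This raises $s$ by $1$ and gives $s\le\delta<s+F+t$, so the argument of Step 1 yields a contradiction.

Hence $t=0$. By the proof of Theorem \ref{thm:comp}, no Fermat prime divides $n$, so all primes dividing $n$ are rigid. The type is the sum of $(b(p),0,4p)$ and the blocks $(b(\ell),|S_\ell|,\ell)$ with $\ell\ne p$. From now on, $p\in\{2,3\}$.

\smallskip\noindent\emph{Step 4: at a flexible prime $\ell$, the full spectrum is a $p$-spectrum.}
We have $p\not\equiv1\bmod\ell$, and the essential characters modulo $\ell$ are faithful. By Step 2, the odd characters with $\chi(p)=1$ are therefore exactly the inessential ones.

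Let $\Phi=\{1,\dots,(\ell-1)/2\}$. For every odd $\chi$ we have the classical formula $\chi(\Phi)=(\ol\chi(2)-2)B_{1,\chi}$, and the Bernoulli number $B_{1,\chi}$ is nonzero \cite[Chapter 4]{Wa}. So $S(\langle p\rangle,\Phi)$ is the full spectrum. By Stickelberger's relation \cite[Chapter 14]{IR}, the ideal $\fa_\Phi$ is generated by a Jacobi sum $J=J(\psi,\psi)$, where $\psi$ is a character of order $\ell$ of the residue field of $\fp$. Since $J\ol J$ is the norm of $\fp$, the claim follows.

\smallskip\noindent\emph{Step 5: Fermat primes and the prime $2$.}
Let $\nu=\ell^k\,\|\,n$ with $\ell$ a Fermat prime, and let $K$ be the kernel of $G$ on $V(\ell)$. By Lemma \ref{lem:stable}, $G/K$ is an extension of $(\ZZ/\ell)^\times$ by an $\ell$-group. Its Sylow $2$-subgroups are cyclic, so the central element $c$ is its only involution. Since $p\in\{2,3\}$, the image of $D$ in $(\ZZ/\ell)^\times$ has even order. Hence $D$ meets $cK$, and Lemma \ref{lem:val} gives $L^K\subset\Lambda$.

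The lattice $L^K$ contains $\Lambda\cap V(\ell)$, so it maps onto $\mu_\nu$ by Lemma \ref{lem:count}(1). It is spanned by the sums $\sum_{y\in Kx}[y]$, and one of these maps to a generator of $\mu_\nu$. The stabilizer of $x$ fixes this sum. Therefore some $E_i$ contains $\QQ(\zeta_\nu)$. The odd characters modulo $\nu$ are nontrivial on $D$, so they lie in $V_\CC$. By dimension, they fill $V(\ell)_\CC$.

If $p=2$, choose $\sigma\in H$ that moves $i$. Then $(1-\sigma)\Lambda$ lies in the line $V(2)$. It maps onto $2\ZZ/8\ZZ$ under the last map in Lemma \ref{lem:cases}(II). So $G$ acts on $V(2)$ by the character of $\QQ(i)$, and some $E_i$ contains $\QQ(i)$.

We have shown that $V_\CC$ is a sum of Dirichlet characters of prime power conductor. We can also assign to each $\nu\,\|\,n$ a factor $E_i$ that contains $\QQ(\zeta_\nu)$.

\smallskip\noindent\emph{Step 6: counting dimensions.}
Suppose that $\nu\ne\nu'$ are assigned the same factor, and that $\nu\ge5$. Let $\chi$ be an odd character modulo $\nu'$, and let $\eta\ne1$ be an even character modulo $\nu$. Then $\chi\eta$ occurs in $L_\CC$ but not in $V_\CC$. So $p\nmid\nu\nu'$, and $\chi(p)\eta(p)=1$ for all such $\chi$ and $\eta$.

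Varying $\chi$ gives $p\equiv\pm1\bmod\nu'$. As $\nu'$ is odd, this forces $p=2$ and $\nu'=3$. Then $\eta(2)=-1$ for all even $\eta\ne1$, which forces $\nu=5$. Hence a factor can be shared only when $p=2$, and only by $\{3,4\}$ or by $\{3,5\}$.

If $\nu$ is a power of a Fermat prime other than $p$, then its factor is strictly larger than $\QQ(\zeta_\nu)$. Indeed, the primes of $\QQ(\zeta_\nu)$ above $p$ are unramified and fixed by $c$, so $\pi\ol\pi=q$ has no solution in that field.

Now attach a $p$-block to each assigned factor, according to the prime powers assigned to it:
\begin{itemize}
\item $(1,0,8)$ for $\{4\}$, $(2,0,24)$ for $\{3,4\}$, and $(4,1,15)$ for $\{3,5\}$;
\item P6 for a power of $p=3$, and P3 for a single power of any other Fermat prime;
\item P2 for a non-Fermat prime $\ell$, with the spectrum $S_\ell$ if $\ell$ is rigid and the full spectrum if $\ell$ is flexible.
\end{itemize}
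The dimension of each block is at most half the degree of its factor. So their sum $(g',\delta',m)$ has $g'\le g$. Moreover $g'-\delta'=b(n)-s-F=g-\delta$. Adding $g-g'$ blocks P1 gives $(g,\delta,m)$.
\end{proof}

\section{Conjugacy classes}\label{sec:conj}

In this section we prove Theorem \ref{thm:conj}. Number the elements of $\Delta$ as $\sigma_1,\dots,\sigma_n$, and put $\xi=\sum_j j\sigma_j\in\ZZ[\Delta]$. Let $T_\Delta$ be the compact torus with character group $\ZZ[\Delta]$. Embed it in $\USp_{12n^2}(\CC)$ by the weights $\pm\sigma$, each with multiplicity $4n$, and $\pm\sigma\xi$, each with multiplicity $2n$, for $\sigma\in\Delta$. These $4n$ weights are distinct.

\begin{proof}[Proof of Theorem \ref{thm:conj}]
Suppose that $\SF(A)$ is conjugate to $T_\Delta$. A connected Serre--Frobenius group is unchanged by base extension, so we may assume that $q$ is a square. Then $\Gal(\ol\QQ/\QQ)$ acts on $U\cong\ZZ[\Delta]$, and preserves the weights with their multiplicities. Each element thus acts by a signed permutation of the basis that sends $\xi$ to some $\pm\sigma\xi$. The coefficients of $\xi$ have distinct nonzero absolute values, so this element acts as left multiplication by $\pm\sigma$.

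The image $G'$ of the Galois group therefore lies in $\Delta\times\{\pm1\}$, and complex conjugation maps to $-1$. By Lemma \ref{lem:val}, the $G'$-translates of one linear form span the dual of $U\otimes\QQ$, which has dimension $n$. Hence $|G'|\ge2n$, and $G'=\Delta\times\{\pm1\}$. The quotient $\Delta$ is the Galois group of a totally real field.

Conversely, let $K$ be totally real with Galois group $\Delta$, and let $p$ split completely in $K(i)$. Write $\fp^j=(\gamma)$ for a prime $\fp\mid p$ of $K(i)$ and some $j\ge1$. Put $\eta=\gamma/\ol\gamma$ and $q=p^{2nj}$. The numbers $\sigma(\eta)$, for $\sigma\in\Delta$, are multiplicatively independent, as their valuations show.

Both $\sqrt q\,\eta$ and $\sqrt q\,\eta^\xi$ are $q$-Weil numbers of degree $2n$, with slopes in $\frac1{2n}\ZZ$. Let $P_1$ and $P_2$ be their minimal polynomials. By the Honda--Tate theorem, $P_1^{4n}P_2^{2n}$ is the Frobenius polynomial of an abelian variety. Its Serre--Frobenius group is conjugate to $T_\Delta$.
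\end{proof}

\end{document}
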